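\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{announce}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbf B}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Lipschitz Klee-And\^o Theorems]{Lipschitz Klee-And\^o Theorems and a solution of the Lipschitz decomposition problem}
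\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $C$ is a closed generating cone in a Banach space $X$, then one can write $x=x^+-x^-$ with $x^\pm\in C$ depending continuously on $x\in X$. Messerschmidt conjectured that Lipschitz dependence cannot always be achieved.

We prove this conjecture, and show that even uniform continuity can fail in a separable reflexive space. In Hilbert space, on the other hand, we prove Lipschitz Klee-And\^o Theorems, through a selection theorem with optimal constant.

A Banach lattice of finite cotype has Lipschitz decompositions for all of its closed generating cones if and only if it is isomorphic to some $\ell^1(\Gamma)$ or $\ell^2(\Gamma)$. For an arbitrary Banach space $Y$, the space $\ell^2(\N,Y)$ has this property if and only if $Y$ is isomorphic to a Hilbert space.
\end{abstract}
\subjclass[2020]{46B20, 46B40 (primary), and 46B80, 54C65 (secondary)}
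\maketitle

\section{Introduction}

Two selection problems are attached to a family $\{C_\omega\}_{\omega\in\Omega}$ of closed cones in a Banach space $X$:
\begin{enumerate}
\item \textbf{\emph{Conormality:}} For $x\in X$, choose a point of
\[
\Delta(x):=\Bigl\{c\in\ell^1(\Omega,X): c_\omega\in C_\omega\text{ for all }\omega,\ \sum_\omega c_\omega=x\Bigr\}.
\]
\item \textbf{\emph{Coadditivity:}} For $\xi$ in $Z=\mathbf c(\Omega,X)$ or $Z=\ell^\infty(\Omega,X)$, choose a point of
\[
\Upsilon(\xi):=\bigcap_{\omega\in\Omega}(\xi_\omega+C_\omega).
\]
\end{enumerate}
By a \emph{decomposition} of a generating cone $C\subseteq X$ we mean a map $x\mapsto x^+\in C$ on $X$ for which $x^-:=x^+-x$ also lies in $C$. A selection of $\Delta$ for the pair $(C,-C)$ yields a decomposition. So does a selection of $\Upsilon$ for the pair $(C,C)$, evaluated at $(0,x)$.

\begin{example}
The positive cone of a Banach lattice has the Lipschitz decomposition $x\mapsto x\vee0$. A cone containing the closed ball of radius one about a point $u$ has the Lipschitz decomposition $x\mapsto\norm xu$.
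\end{example}

The Klee-And\^o Theorem \cite[Lemma 1]{Ando} gives every closed generating cone a decomposition with $\norm{x^+}+\norm{x^-}\le\alpha\norm x$. It was strengthened as follows by de Jeu and Messerschmidt \cite{dJM} for $\Delta$, and by Messerschmidt for $\Upsilon$.

\begin{thm}[{Strong Klee-And\^o Theorems \cite[Corollary 5.4]{M}}]\label{thm:strong}
If $\Delta$, respectively $\Upsilon$, has non-empty values, then it has a continuous positively homogeneous selection $f$ with $\norm{f(\cdot)}\le\alpha\norm\cdot$ for some $\alpha>0$.
\end{thm}

Messerschmidt asked whether ``continuous'' can be improved to ``Lipschitz'', and conjectured that some closed generating cone has no Lipschitz decomposition \cite[Problem 1.5, Conjecture 1.6]{M}. The question is the subject of \cite{Mproblem}. The best regularity that we know of is that the selections can be taken pointwise Lipschitz on a dense set \cite{Mpointwise}. The closest negative results concern linear quotient maps without Lipschitz or uniformly continuous right inverses, and are due to Aharoni and Lindenstrauss \cite{AL} and to Kalton \cite{K1,K2}.

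We prove the conjecture in a strong form, which answers the question negatively for both $\Delta$ and $\Upsilon$.

\begin{announce}{Theorem \ref{thm:uniform}}
The separable reflexive space $(\bigoplus_N\ell^1_N)_{\ell^2}$ contains a closed, normal, generating cone, no decomposition of which is uniformly continuous on any ball.
\end{announce}

In Hilbert space the situation is different.

\begin{announce}{Corollary \ref{cor:hilbert} (Lipschitz Klee-And\^o Theorems)}
Let $X$ be a Hilbert space. The selection in Theorem \ref{thm:strong} can be taken Lipschitz, for $\Upsilon$ with arbitrary $\Omega$ and for $\Delta$ with finite $\Omega$. In particular, every closed generating cone in $X$ has a Lipschitz decomposition.
\end{announce}

This rests on Theorem \ref{thm:selection}, by which a correspondence between Hilbert spaces whose graph is a closed cone has an $\alpha$-Lipschitz selection as soon as it has a selection bounded by $\alpha\norm\cdot$.

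Let us say that a Banach space has \emph{property} (L) if \emph{every} closed generating cone in it has a Lipschitz decomposition. This is an isomorphic invariant, and it is rare.

\begin{announce}{Theorem \ref{thm:class}}
A Banach lattice of finite cotype has \textup{(L)} if and only if it is isomorphic to some $\ell^1(\Gamma)$ or $\ell^2(\Gamma)$. For any Banach space $Y$, the space $\ell^2(\N,Y)$ has \textup{(L)} if and only if $Y$ is isomorphic to a Hilbert space. The spaces $c_0$ and $\ell^\infty$ fail \textup{(L)}.
\end{announce}

Thus, among $c_0$, $C[0,1]$, $\ell^p$ and $L^p[0,1]$ with $1\le p\le\infty$, exactly $\ell^1$, $\ell^2$ and $L^2[0,1]$ have (L). Two matters are not settled here.

\begin{problem}
Can finite cotype be omitted from the classification of Banach lattices with \textup{(L)}? For a Hilbert space and infinite $\Omega$, can each coordinate of the selection of $\Delta$ in Theorem \ref{thm:strong} be taken Lipschitz?
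\end{problem}

Section \ref{sec:prelim} collects notation and the classical results that we use. Section \ref{sec:selection} proves the selection theorem. Section \ref{sec:cones} encodes systems of inequalities in generating cones, and Section \ref{sec:obstructions} uses this to derive necessary conditions for (L). The results announced above are deduced in Section \ref{sec:main}.

\section{Preliminary definitions and results}\label{sec:prelim}

Scalars are real, and $\B_X$ is the closed unit ball of $X$. A \emph{cone} is a non-empty set closed under addition and under multiplication by non-negative scalars. A cone $C\subseteq X$ is \emph{generating} if $X=C-C$. It is \emph{normal} if $\norm x\le M\norm{x+y}$ for some $M$ and all $x,y\in C$, in which case $C\cap-C=\{0\}$. The space $\mathbf c(\Omega,X)$ is the closure in $\ell^\infty(\Omega,X)$ of the families that are constant off a finite set. A \emph{quotient} of $X$ is a Banach space onto which $X$ maps by a bounded operator.

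A correspondence $\varphi:X\twoheadrightarrow Y$ is a set-valued map. We call it \emph{$\alpha$-bounded} if $\varphi(x)$ meets $\alpha\norm x\B_Y$ for every $x$. The cube $D_n:=\{-1,1\}^n$ carries the uniform probability, and $r_j$ is its $j$-th coordinate function.

\begin{lem}\label{lem:basic}
Let $C$ be a closed generating cone in a Banach space $X\neq\{0\}$.
\begin{enumerate}
\item If some decomposition of $C$ is Lipschitz (uniformly continuous) on a ball, then $C$ has a positively homogeneous decomposition that is Lipschitz (uniformly continuous on bounded sets).
\item $C$ contains a closed, normal, generating cone.
\item If $X$ has \textup{(L)}, then so do its complemented subspaces.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let the ball be $x_0+s\B_X$. On the unit sphere, the map $x\mapsto s^{-1}((x_0+sx)^++x_0^-)$ is bounded, has the same regularity, and takes $x$ into $C\cap(x+C)$. Extend it by positive homogeneity.

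For (2), take a unit vector $u\in C$ and $\phi\in X^*$ with $\norm\phi=\phi(u)=2$. The closed cone $\{x\in C:\norm x\le\phi(x)\}$ is normal. It contains $c+tu$ whenever $c\in C$ and $t\ge3\norm c$, so it is generating.

For (3), let $P$ be a projection and $C'$ a closed generating cone in $PX$. Restrict a Lipschitz decomposition of $P^{-1}(C')$ to $PX$, and compose it with $P$.
\end{proof}

A decomposition of a subcone of $C$ is one of $C$. So a failure of (L) is always witnessed by a normal cone, and on every ball.

A Banach lattice has a \emph{lower $q$-estimate} if $(\sum\norm{w_j}^q)^{1/q}\le M\norm{\sum w_j}$ for some $M$ and all finite disjoint families. \emph{Upper estimates} are defined by the reverse inequality. We say that $X$ contains the spaces $E_n$ \emph{uniformly complemented} if there are operators $U:E_n\to X$ and $R:X\to E_n$ with $RU=\mathrm{id}$, $\norm R\le1$ and $\norm U\le K$, where $K$ is independent of $n$. We use the following facts. For (F1) and (F2) see \cite[Sections 1.a, 1.b, 1.f]{LT}, and for (F4)--(F6) see \cite[Chapters 11--13, 19]{DJT}.

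\begin{enumerate}
\item[(F1)] Lower and upper estimates are dual to each other, with conjugate exponents. A lattice of cotype $q<\infty$ has a lower $q$-estimate and order continuous norm. If $W$ and $W^*$ both have lower estimates with finite exponents, then $W$ has non-trivial type. An order continuous lattice with an upper and a lower $p$-estimate, $p<\infty$, is isomorphic to some $L^p(\mu)$.
\item[(F2)] A lattice with no lower $q$-estimate for any $q<\infty$ contains arbitrarily large finite families of disjoint positive unit vectors whose sum has norm at most $2$.
\item[(F3)] (Krivine \cite{Kr}.) For every infinite dimensional Banach lattice $V$ there is $r\in[1,\infty]$ such that, for each $N$, some positive operator $J:\ell^r_N\to V$ satisfies $\norm g\le\norm{Jg}\le2\norm g$ for all $g$.
\item[(F4)] (Maurey, Pisier; Figiel, Tomczak-Jaegermann.) $X$ has non-trivial type if and only if it does not contain the $\ell^1_n$ uniformly. This holds for $X$ if and only if it holds for $X^*$, and it passes to quotients and to $\ell^2(\N,X)$. Such a space has finite cotype, and the Rademacher projections on $L^2(D_n,X)$ are uniformly bounded. If infinite dimensional, it contains the $\ell^2_n$ uniformly complemented.
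\item[(F5)] (Maurey.) If $V$ has finite cotype, there are $s\in(2,\infty)$ and $M$ such that every $S:\ell^\infty_n\to V$ satisfies $\norm{Sz}\le M\norm S\norm z_{L^s(\mu)}$ for some probability $\mu$ on $\{1,\dots,n\}$ and all $z$.
\item[(F6)] (Kwapie\'n.) If $Y$ and $Y^*$ have type $2$, then $Y$ is isomorphic to a Hilbert space.
\end{enumerate}

\begin{lem}\label{lem:norming}
Let $W$ be a Banach lattice of cotype $q\in[2,\infty)$, and let $M$ be its lower $q$-estimate constant. Let $w_1^*,\dots,w_n^*\in W^*_+$ be disjoint with $\norm{\sum w_j^*}=1$. Then there are disjoint $w_j\in W_+$ such that $\norm{\sum w_j}\le2$, $w_i^*(w_j)=0$ for $i\ne j$, and $\sum w_j^*(w_j)=1$. If $1/\theta\in\N$ and $S$ contains each $j$ independently with probability $\theta$, then
\begin{equation}\label{eq:subset}
\Bigl(\E\Norm{\sum_{j\in S}w_j}^q\Bigr)^{1/q}\le2M\theta^{1/q}.
\end{equation}
\end{lem}

\begin{proof}
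Take $w\in W_+$ with $\norm w\le2$ and $\sum w_j^*(w)=1$. By order continuity, the carriers of the $w_j^*$ are disjoint projection bands. Let $w_j$ be the components of $w$ in them. For \eqref{eq:subset}, distribute the indices at random among $1/\theta$ classes, apply the lower estimate to the sums over the classes, and take expectations.
\end{proof}

\section{Lipschitz selections of bounded correspondences}\label{sec:selection}

Throughout this section $X$ and $Y$ are Hilbert spaces, and $\varphi:X\twoheadrightarrow Y$ is an $\alpha$-bounded correspondence whose graph is a closed cone.

We first obtain the Lipschitz condition on average. The reduction to weighted quadratic inequalities, and their treatment through powers of a non-negative matrix, are ideas from Ball's work on Lipschitz extension \cite{Ball}.

\begin{lem}\label{lem:energy}
Let $x_0=0$, let $x_1,\dots,x_n\in X$, and let $w_{ij}>0$ for $0\le i<j\le n$. There are $y_i\in\varphi(x_i)$, with $y_0=0$, such that
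\[
\sum_{i<j}w_{ij}\norm{y_i-y_j}^2\le\alpha^2\sum_{i<j}w_{ij}\norm{x_i-x_j}^2.
\]
\end{lem}

\begin{proof}
Let $A$ be the symmetric $n\times n$ matrix with $\ip{Az}z=\sum_{i<j}w_{ij}\norm{z_i-z_j}^2$, where $z_0=0$. We let matrices act on $X^n$ and $Y^n$, where the same identity holds. The matrix $A$ is positive definite and its off-diagonal entries $-w_{ij}$ are strictly negative. For small $t>0$, the matrix $(I-tA)^{1/2}=I-tA/2+O(t^2)$ therefore has positive entries and spectrum in $(0,1)$. Rescaling the weights, we may assume that $A=I-P^2$, with $P$ symmetric and having these two properties. Since $\sum_{k\ge0}P^{2k}=A^{-1}$,
\begin{equation}\label{eq:square}
z=\sum_{k\ge0}P^k(P^kAz),\qquad\sum_{k\ge0}\norm{P^kAz}^2=\ip{Az}z
\end{equation}
for all $z$ in $X^n$ or $Y^n$.

Put $x:=(x_1,\dots,x_n)$ and $u_k:=P^kAx$. Choose $v_k\in Y^n$ with $v_{k,j}\in\varphi(u_{k,j})$ and $\norm{v_{k,j}}\le\alpha\norm{u_{k,j}}$, and set $y:=\sum_kP^kv_k$. The series converges because $\norm P<1$. The entries of $P^k$ are non-negative, so
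\[
(x_i,y_i)=\sum_k\sum_j(P^k)_{ij}(u_{k,j},v_{k,j})
\]
lies in the graph of $\varphi$. By \eqref{eq:square} and the Cauchy-Schwarz inequality,
\[
\ip{Ay}y=\sum_k\ip{P^kAy}{v_k}\le\ip{Ay}y^{1/2}\,\alpha\ip{Ax}x^{1/2}.\qedhere
\]
\end{proof}

\begin{thm}[Lipschitz Selection Theorem]\label{thm:selection}
Every $\alpha$-bounded correspondence between Hilbert spaces whose graph is a closed cone has a positively homogeneous $\alpha$-Lipschitz selection.
\end{thm}

\begin{proof}
Fix distinct points $x_0=0,x_1,\dots,x_n$. Let $S$ be the set of real arrays $(b_{ij})_{i<j}$ for which there are $y_i\in\varphi(x_i)$ with $y_0=0$ and $\norm{y_i-y_j}^2\le b_{ij}$. This set is convex. It is closed by weak compactness, since $\norm{y_j}^2\le b_{0j}$.

Suppose that $b^0:=(\alpha^2\norm{x_i-x_j}^2)$ is not in $S$. Then $\ip w{b^0}<\inf_{b\in S}\ip wb$ for some array $w$, and $w\ge0$ because $S$ is closed upwards. The arrays in $S$ are non-negative, so the inequality persists after a small increase of all $w_{ij}$. This contradicts Lemma \ref{lem:energy}. Hence $b^0\in S$.

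The product $\prod_{x\in X}(\varphi(x)\cap\alpha\norm x\B_Y)$ is compact for the weak topologies. In it, the conditions $\norm{f(x)-f(x')}\le\alpha\norm{x-x'}$ define closed convex sets, and we have just shown that these have the finite intersection property. So the $\alpha$-Lipschitz selections vanishing at $0$ form a non-empty compact convex set. The commuting continuous affine maps $f\mapsto\lambda^{-1}f(\lambda\,\cdot)$, $\lambda>0$, preserve this set. By the Markov-Kakutani Theorem they have a common fixed point.
\end{proof}

The constant is optimal for each individual $\varphi$, since a positively homogeneous $L$-Lipschitz selection shows that $\varphi$ is $L$-bounded.

\section{Generating cones defined by inequalities}\label{sec:cones}

Throughout this section $Q$ is a bounded operator from a Banach space $X$ onto a non-zero Banach lattice $W$.

\begin{defn}
A set $\T\subseteq X^*\times W_+^*$ is \emph{admissible} if, for each $x\in X$, there is $w(x)\in W_+$ with $\norm{w(x)}\le\norm x$ and $|\phi(x)|\le\psi(w(x))$ for all $(\phi,\psi)\in\T$. A \emph{majorant} of $\T$ is any map $f:X\to W$ with $|\phi(x)|\le\psi(f(x))$ for all $x\in X$ and $(\phi,\psi)\in\T$.
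\end{defn}

\begin{prop}\label{prop:cone}
\textup{(1)} For every admissible $\T$ there are $\kappa>0$ and a closed generating cone $C\subseteq X$ such that $x\mapsto\kappa Q(x^++x^-)$ is a majorant of $\T$ for every decomposition of $C$.

\textup{(2)} If $X$ has \textup{(L)}, there is a constant $L$ such that every admissible $\T$ has a majorant $Q\circ g$, where $g:X\to X$ is $L$-Lipschitz and $g(0)=0$.
\end{prop}

\begin{proof}
For (1), choose $\kappa$ so that every $w\in W$ equals $\kappa Qu$ for some $u$ with $\norm u\le\norm w/2$. The set
\[
C:=\{x\in X:|\phi(x)|\le\kappa\psi(Qx)\text{ for all }(\phi,\psi)\in\T\}
\]
is a closed cone, and the claim about majorants follows from $|\phi(x)|\le|\phi(x^+)|+|\phi(x^-)|$. Given $x\in X$, choose $u_1,u_2,\dots$ with
\[
\kappa Qu_1=\kappa|Qx|+w(x),\qquad\kappa Qu_{k+1}=w(u_k),\qquad\norm{u_{k+1}}\le\norm{u_k}/2.
\]
Then $u:=\sum u_k$ satisfies $\kappa\psi(Qu)\ge\kappa\psi(|Qx|)+|\phi(x)|+|\phi(u)|$ for all $(\phi,\psi)\in\T$. Hence $u$ and $u-x$ lie in $C$, and $C$ is generating.

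If (2) fails, choose admissible sets $\T_n$ for which $L=n2^n$ does not suffice. The set $\{(2^{-n}\phi,\psi):n\ge1,\ (\phi,\psi)\in\T_n\}$ is admissible, as $\sum2^{-n}w_n(x)$ shows. By (1) and Lemma \ref{lem:basic}(1), it has a majorant $Q\circ g$ with $g$ Lipschitz and $g(0)=0$. Then $Q\circ(2^ng)$ is a majorant of $\T_n$, which is a contradiction for large $n$.
\end{proof}

We will also need a dual version that allows an error term.

\begin{cor}\label{cor:test}
If $X$ has \textup{(L)}, there is a constant $L$ with the following property. Let $(\phi_m,\psi_m,\tau_m)$ be a finite family in $X^*\times W_+^*\times[0,\infty)$ such that
\begin{equation}\label{eq:test}
\Norm{\sum a_m\phi_m}\le\Norm{\sum a_m\psi_m}+\sum a_m\tau_m\quad\text{whenever all }a_m\ge0.
\end{equation}
Then there is an $L$-Lipschitz $f:X\to W$ with $f(0)=0$ and
\[
\phi_m(x)\le\psi_m(f(x))+L\tau_m\norm x\quad\text{for all }m\text{ and }x.
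\]
\end{cor}

\begin{proof}
Fix a unit vector $\chi\in W_+^*$ and put $\psi_m':=\psi_m+\tau_m\chi$. Discard the indices with $\psi_m'=0$, for which $\phi_m=0$. The right side of \eqref{eq:test} is at most $2\norm{\sum a_m\psi'_m}$. Separating positive and negative coefficients gives $\norm{\sum a_m\phi_m}\le4\norm{\sum|a_m|\psi_m'}$ for all real $a_m$.

Let $\norm x=1$. We claim that $(|\phi_m(x)|)_m$ belongs to the convex set
\[
\{b:\text{there is }w\in\B_W\text{ with }b_m\le5\psi_m'(w)\text{ for all }m\}.
\]
Otherwise, separation in finite dimensions gives a non-zero $a\ge0$ with
\[
0<5\Norm{\sum a_m\psi_m'}\le\sum a_m|\phi_m(x)|\le4\Norm{\sum a_m\psi_m'},
\]
which is absurd. Replacing $w$ by $|w|$, we see that the pairs $(\phi_m,5\psi_m')$ form an admissible set. Take $f:=5Q\circ g$ with $g$ from Proposition \ref{prop:cone}(2).
\end{proof}

\section{Obstructions to Lipschitz decompositions}\label{sec:obstructions}

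We begin with two consequences of (L) in spaces of non-trivial type.

\begin{prop}\label{prop:lower}
Let $X$ have \textup{(L)} and non-trivial type. If a Banach lattice $W$ is a quotient of $X$, then $W^*$ has an upper $2$-estimate.
\end{prop}

\begin{proof}
We may assume that $W$ is infinite dimensional. By (F4) it has some finite cotype $q$. Let $w_1^*,\dots,w_n^*\in W^*_+$ be disjoint with $\norm{\sum w_j^*}=1$. We must bound $\eta:=(\sum\norm{w_j^*}^2)^{1/2}$ from below. Take $w_j$ from Lemma \ref{lem:norming} and put $\rho_j:=w_j^*(w_j)$. By (F4) there are $U:\ell^2_n\to X$ and $R:X\to\ell^2_n$ with $RU=\mathrm{id}$, $\norm R\le1$ and $\norm U\le K$.

Let $\lambda>0$ and $1/\theta\in\N$. For $m\in\{0,1\}^n$ put $v_m:=(m_j\sqrt{\rho_j/\theta})_j\in\ell^2_n$ and
\[
\phi_m:=R^*v_m,\qquad\psi_m:=\frac\lambda\theta\sum_jm_jw_j^*,\qquad\tau_m:=\frac1\lambda\Norm{\sum_jm_jw_j}.
\]
If $a_m\ge0$ and $z:=\sum a_mm$, then
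\[
\Norm{\sum a_mv_m}^2=\frac1\theta\sum\rho_jz_j^2
=\Bigl(\sum a_m\psi_m\Bigr)\Bigl(\frac1\lambda\sum z_jw_j\Bigr)
\le\Norm{\sum a_m\psi_m}\sum a_m\tau_m.
\]
This implies \eqref{eq:test}. With $f$ from Corollary \ref{cor:test} and $F(m):=f(Uv_m)$, we obtain
\begin{equation}\label{eq:lower}
\norm{v_m}^2\le\psi_m(F(m))+LK\tau_m\norm{v_m}.
\end{equation}

Now let the $m_j$ be independent with mean $\theta$, so that $\E\norm{v_m}^2=1$. Let $m^j$ be $m$ with its $j$-th entry replaced by $1$. Since $\norm{F(m^j)-F(m)}\le LK\sqrt{\rho_j/\theta}$ and $\E\norm{F(m)}\le LK$,
\[
\E\,\psi_m(F(m))=\lambda\sum_j\E\,w_j^*(F(m^j))\le\lambda LK(1+\eta\theta^{-1/2}).
\]
Taking expectations in \eqref{eq:lower} and using \eqref{eq:subset} gives
\[
1\le LK\bigl(\lambda+2M\theta^{1/q}\lambda^{-1}+\lambda\theta^{-1/2}\eta\bigr).
\]
Choosing first $\lambda$ and then $\theta$ small yields a lower bound for $\eta$ that does not depend on the $w_j^*$.
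\end{proof}

\begin{prop}\label{prop:upper}
Let $X$ have \textup{(L)} and non-trivial type, and let an infinite dimensional Banach lattice $W$ be a quotient of $X$. For every $K$ there is $c>0$ such that $\sum\norm{x_j}^2\ge c$ whenever $x_1,\dots,x_n\in X$ and $x_1^*,\dots,x_n^*\in X^*$ satisfy
\[
\max_\pm\Norm{\sum\pm x_j}\le K,\qquad\max_\pm\Norm{\sum\pm x_j^*}\le1,\qquad\sum x_j^*(x_j)=1.
\]
\end{prop}

\begin{proof}
Put $\eta:=(\sum\norm{x_j}^2)^{1/2}$. Let $r$ be the exponent given by (F3) for $W^*$. Then $r\ge2$ by Proposition \ref{prop:lower}, and $r<\infty$ by (F4). Take a positive $J:L^r(D_n)\to W^*$ with $\norm g_r\le\norm{Jg}\le2\norm g_r$.

Let $\delta>0$. By (F5), the inequality $\norm z_{L^s(\mu)}\le\norm z_\infty^{1-2/s}\norm z_{L^2(\mu)}^{2/s}$ and Young's inequality, there is a probability $\mu$ with
\begin{equation}\label{eq:maurey}
\Norm{\sum z_jx_j^*}\le\delta\norm z_\infty+M_\delta\norm z_{L^2(\mu)}\qquad(z\in\R^n),
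\end{equation}
where $M_\delta$ depends only on $\delta$ and $X$. Let $\lambda\ge1$, $b_j:=\lambda\sqrt{\mu_j}$ and $G:=\{j:b_j\le1\}$. At most $\lambda^2$ indices lie outside $G$. For $m\in D_n$, consider the Riesz product $g_m:=\prod_{j\in G}(1+b_jm_jr_j)\ge0$, and put
\[
\phi_m:=\sum_{j\in G}m_jx_j^*,\qquad\psi_m:=\frac{M_\delta}\lambda Jg_m,\qquad\tau_m:=\delta.
\]
Given $a_m\ge0$, let $z_j:=\sum_ma_mm_j$ for $j\in G$, and $z_j:=0$ otherwise. Then $\norm z_\infty\le\sum a_m$, and Bessel's inequality gives
\[
\Norm{\sum a_mg_m}_r\ge\Norm{\sum a_mg_m}_2\ge\lambda\norm z_{L^2(\mu)}.
\]
So \eqref{eq:maurey} implies \eqref{eq:test}. Take $f$ from Corollary \ref{cor:test}, and put $h_m:=\sum_{j=1}^nm_jx_j$.

Let $m$ be uniform on $D_n$. Since $\norm{x_j^*}\le1$,
\[
\E\,\phi_m(h_m)=\sum_{j\in G}x_j^*(x_j)\ge1-\lambda\eta.
\]
On the other hand,
\[
g_m=1+\sum_{j\in G}b_jm_jg_{j,m},\quad\text{where }g_{j,m}:=r_j\prod_{i\in G,\,i<j}(1+b_im_ir_i).
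\]
Here $g_{j,m}$ does not depend on $m_j$, and $\norm{g_{j,m}}_r^r\le\prod_i\cosh(rb_i)\le e^{r^2\lambda^2/2}$. The average of $m_jf(h_m)$ over $m_j$ has norm at most $L\norm{x_j}$, and $\sum b_j\norm{x_j}\le\lambda\eta$. Hence
\[
\E\,(Jg_m)(f(h_m))\le2LK+2Le^{r\lambda^2/2}\lambda\eta.
\]
Averaging the conclusion of Corollary \ref{cor:test} at $x=h_m$ now gives
\[
1\le LK\delta+2LKM_\delta\lambda^{-1}+\bigl(\lambda+2LM_\delta e^{r\lambda^2/2}\bigr)\eta.
\]
Choose first $\delta$ small and then $\lambda$ large.
\end{proof}

We turn to majorants with values in $\ell^1$. If $A:X\to\R^n$ is a bounded operator, there is a finite set $I\subseteq A(\B_X)$ such that
\begin{equation}\label{eq:net}
\text{every }Ax\text{ equals }\sum_{a\in I}t_aa\text{ for some }t\text{ with }\norm t_1\le2\norm x.
\end{equation}
Indeed, take a $\frac13$-net of $A(\B_X)$ in the quotient norm and approximate successively. In what follows $m$ is uniform on $D_n$, and $m'$ arises from $m$ by changing each sign independently with probability $\theta\in(0,\frac12]$.

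\begin{lem}\label{lem:noise}
Let $I\subseteq\R^n$ be finite, with $\norm a_1\le1$ and $\norm a_2\le\beta$ for all $a\in I$. Suppose that $y:D_n\to\ell^1(I)$ satisfies $\norm{y(m)}_1\le K$ and $\sum_a|y_a(m)||\ip am|\ge1$ for all $m$. Then
\[
\E\norm{y(m)-y(m')}_1\ge1-\frac{K\beta}{2\theta}.
\]
\end{lem}

\begin{proof}
Put $b_a:=\min\{|y_a(m)|,|y_a(m')|\}$ and $\sigma:=\E\sum_ab_a|\ip am|$. Given $m$, the variable $\ip a{m'}$ has mean $(1-2\theta)\ip am$ and variance at most $\beta^2$. The pair $(m,m')$ is exchangeable, so
\begin{align*}
\sigma=\E\sum_ab_a|\ip a{m'}|
&\le(1-2\theta)\sigma+\E\sum_a|y_a(m)|\,|\ip a{m'}-(1-2\theta)\ip am|\\
&\le(1-2\theta)\sigma+K\beta.
\end{align*}
Thus $\sigma\le K\beta/(2\theta)$. Since $|y_a(m)|\le b_a+|y_a(m)-y_a(m')|$ and $|\ip am|\le1$, we also have $1\le\sigma+\E\norm{y(m)-y(m')}_1$.
\end{proof}

\begin{prop}\label{prop:AL}
Let $X$ be a Banach lattice of finite cotype with \textup{(L)}. If $X^*$ has no lower estimate with finite exponent, then $X$ has a lower $1$-estimate.
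\end{prop}

\begin{proof}
Let $w_1^*,\dots,w_n^*\in X_+^*$ be disjoint with $\norm{\sum w_j^*}=1$. By duality it suffices to bound $\beta:=\max\norm{w_j^*}^{1/2}$ from below. The operator $Ax:=(w_j^*(x))_j$ satisfies $\norm{Ax}_1\le\norm x$ and $\norm{Ax}_\infty\le\beta^2\norm x$, so $\norm{Ax}_2\le\beta\norm x$. Take $I$ as in \eqref{eq:net}. By (F2) there are unit vectors $e_a^*\in X^*_+$, $a\in I$, with $\norm{\sum e_a^*}\le2$. Choose $e_a\in X_+$ with $e_a^*(e_a)=1$ and $\norm{e_a}\le2$.

With $W=X$ and $Q=\mathrm{id}$, the pairs
\[
\Bigl(\ip{A\,\cdot}m,\ 4\sum_a|\ip am|e_a^*\Bigr)\qquad(m\in D_n)
\]
form an admissible set, as $w(x)=\frac14\sum|t_a|e_a$ shows. Take $g$ from Proposition \ref{prop:cone}(2) and $w_j$ from Lemma \ref{lem:norming}. Put $h_m:=\sum m_jw_j$ and $y_a(m):=4e_a^*(g(h_m))$. Since $\ip{Ah_m}m=1$, Lemma \ref{lem:noise} applies with $K=16L$. Also $\norm{y(m)-y(m')}_1\le8L\norm{h_m-h_{m'}}$. For integers $1/\theta\ge2$, the lemma and \eqref{eq:subset} give
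\[
1\le32LM\theta^{1/q}+8L\beta/\theta.
\]
A small $\theta$ yields the required bound.
\end{proof}

The next argument distinguishes $L^1$ from $\ell^1$. From here on, $t^j$ denotes $t\in\R^n$ with its $j$-th coordinate replaced by $0$. If $t$ is uniform on $[0,a]^n$ and $F$ is a real Lipschitz function, then integration along the $j$-th coordinate gives
\begin{equation}\label{eq:ftc}
\E|F(t)-F(t^j)|\le a\,\E|\partial_jF(t)|.
\end{equation}

\begin{prop}\label{prop:L1}
The space $L^1[0,1]$ fails \textup{(L)}.
\end{prop}

\begin{proof}
Suppose that $X:=L^1(\{-1,1\}^{\N})$ has (L). Regard $L^1(D_i)$ as the subspace of functions of the first $i$ coordinates. The lattice $W:=(\bigoplus_iL^1(D_i))_{\ell^1}$ is isometric to $\ell^1$, so it is a quotient of $X$. Telescoping a rapidly convergent sequence of conditional expectations of $x\in X$ gives $w\in W_+$ with $|x|\le\sum_iw_i$ and $\norm w\le2\norm x$. Hence the pairs of functionals $x\mapsto\int_Bx$ and $w\mapsto2\int_B\sum_iw_i$, with $B$ measurable, form an admissible set. Taking twice the modulus of a majorant from Proposition \ref{prop:cone}(2), we obtain, for some $L$, an $L$-Lipschitz map $y:X\to W_+$ with
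\[
y(0)=0,\qquad|x|\le\sum_iy_i(x)\quad(x\in X).
\]

Fix $a\in(0,\frac12]$, $n\in\N$ and $\eps>0$, and let $t$ be uniform on $[0,a]^n$. For $s=(s_1<\dots<s_n)$, the function $x_{s,t}:=\prod_j(1+t_jr_{s_j})$ is positive and has norm one, and $x_{s,t^j}$ does not depend on $s_j$. Call a set of integers
\[
\{s_1<\dots<s_{j-1}<k<l<s_{j+1}<\dots<s_n\}
\]
\emph{$j$-heavy} if $\E\sum_{k<i\le l}\norm{y_i(x_{s,t^j})}>\eps$. In no infinite set are all $(n+1)$-element subsets $j$-heavy. Indeed, we can leave room for more than $L/\eps$ disjoint intervals $(k,l]$, whereas $\norm{y(x_{s,t^j})}\le L$. By $n$ applications of Ramsey's Theorem, some infinite set has no $j$-heavy subset for any $j$. Choose $k_0<s_1<k_1<\dots<s_n<k_n$ from it, with $k_n$ so large that $\E\sum_{i>k_n}\norm{y_i(x_{s,t})}\le\eps$. Write $x_t:=x_{s,t}$ and
\[
p_j(x):=\sum_{k_{j-1}<i\le k_j}\norm{y_i(x)}.
\]
Then $\E\,p_j(x_{t^j})\le\eps$ for each $j$, and $p:L^1(D_{s_n})\to\ell^1_n$ is $L$-Lipschitz.

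We claim that every $L$-Lipschitz map $p$ between these spaces satisfies
\[
\sum_j\E|p_j(x_t)-p_j(x_{t^j})|\le2La.
\]
By convolution we may assume that $p$ is smooth. Its derivative at $x_t$ has the form $u\mapsto(\int g_ju)_j$, and testing on atoms gives $\sum_j|g_j|\le L$ pointwise. Since $|\partial x_t/\partial t_j|\le2x_t$, we obtain $\sum_j|\partial p_j(x_t)/\partial t_j|\le2L$. The claim follows from \eqref{eq:ftc}. Consequently,
\[
\E\sum_{i>k_0}\norm{y_i(x_t)}\le2La+(n+1)\eps.
\]

For fixed $t$, the functions $v:=\sum_{i\le k_0}y_i(x_t)$ and $x_t$ depend on disjoint sets of coordinates. Therefore
\[
\int x_t\wedge v\le\int\sqrt v\int\sqrt{x_t}\le\sqrt L\prod_j(1-t_j^2/8).
\]
Integrating $x_t\le x_t\wedge v+\sum_{i>k_0}y_i(x_t)$ and averaging over $t$ gives
\[
1\le\sqrt L(1-a^2/24)^n+2La+(n+1)\eps.
\]
This is false if we take $a$ small, then $n$ large, and then $\eps$ small.
\end{proof}

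The last obstruction uses the fact that the majorants in Proposition \ref{prop:cone}(2) lift to $X$.

\begin{prop}\label{prop:infty}
Suppose that the $c_0$-, $\ell^2$- or $\ell^\infty$-sum of the spaces $L^\infty(D_k)$ is a quotient of $X$, and that $X$ contains the $\ell^2_n$ or the $\ell^\infty_n$ uniformly complemented. Then $X$ fails \textup{(L)}.
\end{prop}

\begin{proof}
The contractions $R_k:L^\infty(D_k)\to\ell^2_k$, $R_ku:=(\int ur_i)_i$, are uniformly open by Khintchine's inequality in $L^1$. So there is a surjection $Q=(R_kS_k)_k$ from $X$ onto the corresponding sum $W$ of the lattices $\ell^2_k$, where the $S_k:X\to L^\infty(D_k)$ are contractions.

Let $k=n^3$, and index $k$ coordinates by the pairs $(j,i)$ with $j\le n$ and $i\le n^2$. There are a contraction $T:X\to\ell^2_k$ and vectors $x_{j,i}\in X$ with
\[
Tx_{j,i}=n^{-1/2}e_{j,i},\qquad\Norm{\sum_jt_jx_{j,m_j}}\le K\norm t_\infty
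\]
for all $t\in\R^n$ and $m\in\{1,\dots,n^2\}^n$, where $K$ is independent of $n$. By complementation it suffices to see this in two model spaces. In $\ell^2_k$, take $T=\mathrm{id}$. In the $\ell^\infty$-sum of $n$ copies of $L^\infty(D_{n^2})$, take $T=n^{-1/2}(R_{n^2}\oplus\dots\oplus R_{n^2})$, and let $x_{j,i}$ be $r_i$ in the $j$-th summand.

The pairs $(e_{j,i}^*\circ T,e_{j,i}^*)$ form an admissible set, as $w(x)=|Tx|$ shows. Suppose that $X$ has (L), take $g$ from Proposition \ref{prop:cone}(2), and put $F(m,t):=S_kg(\sum_jt_jx_{j,m_j})$. Let $m$ and $t\in[0,1]^n$ be uniform and independent. Then
\[
\E\int F(m,t)r_{j,m_j}\ge\frac1{2\sqrt n},\qquad\E\int F(m,t^j)r_{j,m_j}\le\frac{LK}n.
\]
The first inequality is the majorant property. The second follows from Bessel's inequality, since $F(m,t^j)$ has norm at most $LK$ and does not depend on $m_j$. For fixed $m$ and $\omega\in D_k$, the function $t\mapsto F(m,t)(\omega)$ is $LK$-Lipschitz for $\norm\cdot_\infty$, so its gradient has $\ell^1$-norm at most $LK$ almost everywhere. By \eqref{eq:ftc},
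\[
\tfrac12\sqrt n-LK\le\sum_j\E\int|F(m,t)-F(m,t^j)|\le LK,
\]
which is false for large $n$.
\end{proof}

\section{Lipschitz Klee-And\^o Theorems and counterexamples}\label{sec:main}

We start with the positive result. By Theorem \ref{thm:strong}, each of $\Delta$ and $\Upsilon$ is $\alpha$-bounded for some $\alpha$ as soon as its values are non-empty.

\begin{cor}[Lipschitz Klee-And\^o Theorems]\label{cor:hilbert}
Let $\{C_\omega\}_{\omega\in\Omega}$ be closed cones in a Hilbert space $X$.
\begin{enumerate}
\item If $\Upsilon$ is $\alpha$-bounded, then it has a positively homogeneous $4\alpha^2$-Lipschitz selection $\upsilon:Z\to X$.
\item If $\Omega$ is finite and $\Delta$ is $\alpha$-bounded, then $\Delta$ has a positively homogeneous selection $\delta$ with
\[
\sum_\omega\norm{\delta_\omega(x)-\delta_\omega(x')}^2\le\alpha^2\norm{x-x'}^2\qquad(x,x'\in X).
\]
\end{enumerate}
In particular, $X$ has \textup{(L)}.
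\end{cor}

\begin{proof}
Part (2) is Theorem \ref{thm:selection}, applied to $\Delta:X\twoheadrightarrow\ell^2(\Omega,X)$.

For (1), we first show that all but finitely many of the cones contain a common ball. Let $S_\omega$ be the set of unit vectors $\phi$ with $\ip\phi c\ge0$ for all $c\in C_\omega$. Start with $u_0:=0$. For as long as possible, choose a new index $\omega_k$ and $\phi_k\in S_{\omega_k}$ with $\ip{u_{k-1}}{\phi_k}\le1$, and put $u_k:=u_{k-1}+\phi_k$. Then $\norm{u_k}^2\le3k$. Let $\xi\in Z$ equal $\phi_i$ at $\omega_i$ for $i\le k$, and $0$ elsewhere. Any $y\in\Upsilon(\xi)\cap\alpha\B_X$ satisfies $\ip y{\phi_i}\ge1$, so $k\le\ip y{u_k}\le\alpha\sqrt{3k}$.

The process therefore stops after $N\le3\alpha^2$ steps. Put $F:=\{\omega_1,\dots,\omega_N\}$ and $u:=u_N$. For $\omega\notin F$ we have $\ip u\phi>1$ for all $\phi\in S_\omega$, so $u+\B_X\subseteq C_\omega$ by the Bipolar Theorem.

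Let $\iota:\ell^2(F,X)\oplus_2X\to Z$ be the contraction sending $(\zeta,v)$ to the family equal to $\zeta$ on $F$ and to $v$ elsewhere. Theorem \ref{thm:selection} gives a positively homogeneous $\alpha$-Lipschitz selection $f$ of $\Upsilon\circ\iota$. Put
\[
\upsilon(\xi):=f(\xi|_F,\norm\xi_\infty u).
\]
This lies in $\Upsilon(\xi)$, because $\norm\xi_\infty u-\xi_\omega\in C_\omega$ for $\omega\notin F$. The Lipschitz constant of $\upsilon$ is at most $\alpha(N+\norm u^2)^{1/2}\le2\alpha\sqrt N\le4\alpha^2$.
\end{proof}

The proof of Messerschmidt's conjecture needs only Lemma \ref{lem:basic}, Proposition \ref{prop:cone}(1) and Lemma \ref{lem:noise}.

\begin{thm}\label{thm:uniform}
The separable reflexive space $X=(\bigoplus_N\ell^1_N)_{\ell^2}$ contains a closed, normal, generating cone, no decomposition of which is uniformly continuous on any ball.
\end{thm}

\begin{proof}
Let $P_n:X\to\ell^2_n$ list the first coordinates of $n$ of the summands, using disjoint sets of summands for different $n$. Then $\sum_n\norm{P_nx}^2\le\norm x^2$. Choose $I_n$ as in \eqref{eq:net} for the operator $n^{-1/2}\mathrm{id}:\ell^2_n\to\R^n$. Its elements satisfy $\norm a_2\le n^{-1/2}$ and $\norm a_1\le1$. Identify $I_n$ with a set of coordinates within a single summand, again using different summands for different $n$. With $W=X$ and $Q=\mathrm{id}$, the pairs
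\[
\Bigl(n^{-1/2}\ip{P_n\,\cdot}m,\ 2\sum_{a\in I_n}|\ip am|e_a^*\Bigr)\qquad(n\in\N,\ m\in D_n)
\]
form an admissible set. Indeed, by \eqref{eq:net}, the inequalities for a given $n$ are satisfied by a positive vector supported on $I_n$ of norm at most $\norm{P_nx}$.

Let $C$ be the cone from Proposition \ref{prop:cone}(1), and suppose that it has a decomposition that is uniformly continuous on a ball. By Lemma \ref{lem:basic}(1), our set has a majorant $f$ that is uniformly continuous on $\B_X$, and hence bounded there by some $K$. For $m\in D_n$, let $h_m$ be the unit vector with entries $n^{-1/2}m_j$ in the coordinates listed by $P_n$. Lemma \ref{lem:noise} applies to $y(m):=2f(h_m)|_{I_n}$ and gives
\[
2\,\E\norm{f(h_m)-f(h_{m'})}\ge1-\frac K{\theta\sqrt n}.
\]
But $\E\norm{h_m-h_{m'}}^2=4\theta$. By uniform continuity and boundedness of $f$, the left side is at most $\frac12$ for some $\theta$ independent of $n$. This is a contradiction for large $n$. Finally, pass to a normal subcone by Lemma \ref{lem:basic}(2).
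\end{proof}

\begin{rem}
A standard argument shows that no uniformly convex space contains such a cone. Let $f(x)$ be the point of least norm in $C\cap(x+C)$. The function $\norm{f(\cdot)}$ is subadditive and at most $\alpha\norm\cdot$. If $\norm{x-x'}\le\eps$, then $z:=f(x')+f(x-x')$ lies in $C\cap(x+C)$, with $\norm{z-f(x')}\le\alpha\eps$ and $\norm z\le\norm{f(x)}+2\alpha\eps$. The midpoint of $z$ and $f(x)$ has norm at least $\norm{f(x)}$. Uniform convexity therefore makes $f$ uniformly continuous on bounded sets.
\end{rem}

\begin{thm}\label{thm:class}
\textup{(1)} A Banach lattice of finite cotype has \textup{(L)} if and only if it is isomorphic to $\ell^1(\Gamma)$ or $\ell^2(\Gamma)$ for some set $\Gamma$.

\textup{(2)} For any Banach space $Y$, the space $\ell^2(\N,Y)$ has \textup{(L)} if and only if $Y$ is isomorphic to a Hilbert space.

\textup{(3)} No space with a complemented copy of $c_0$ or $\ell^\infty$ has \textup{(L)}.
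\end{thm}

\begin{proof}
Hilbert spaces have (L) by Corollary \ref{cor:hilbert}. If $C$ is a closed generating cone in $\ell^1(\Gamma)$, the Klee-And\^o Theorem gives $e_\gamma=a_\gamma-b_\gamma$ with $a_\gamma,b_\gamma\in C$ uniformly bounded. Then
\[
x\mapsto\sum_\gamma\bigl(\max\{x_\gamma,0\}a_\gamma+\max\{-x_\gamma,0\}b_\gamma\bigr)
\]
is a Lipschitz decomposition. This proves sufficiency in (1) and (2).

For necessity in (1), let $X$ be an infinite dimensional Banach lattice of finite cotype with (L). Suppose first that $X^*$ has a lower estimate with finite exponent. By (F1), $X$ has non-trivial type, so it has a lower $2$-estimate by Proposition \ref{prop:lower}. Let $x_j\in X_+$ be disjoint with $\norm{\sum x_j}=1$. Take a positive norming functional $x^*$ for $\sum x_j$, and let $P_j$ be the projection onto the band generated by $x_j$. Proposition \ref{prop:upper}, with $x_j^*:=x^*\circ P_j$, shows that $X$ has an upper $2$-estimate. By (F1), $X$ is isomorphic to a Hilbert space.

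In the remaining case, Proposition \ref{prop:AL} and (F1) show that $X$ is isomorphic to some $L^1(\mu)$. Such a space is isometric to some $\ell^1(\Gamma)$ or has a complemented copy of $L^1[0,1]$. The latter is excluded by Proposition \ref{prop:L1} and Lemma \ref{lem:basic}(3).

For necessity in (2), let $Y\ne\{0\}$ and let $X:=\ell^2(\N,Y)$ have (L). Note that $\ell^2$ is complemented in $X$. If $Y$ had trivial type, then $Y^*$ would contain the $\ell^1_n$ uniformly. The $\ell^2$-sum of the $L^\infty(D_k)$ would then be a quotient of $X$, contrary to Proposition \ref{prop:infty}. So $Y$ and $X$ have non-trivial type.

The space $X$ is isometric to the $\ell^2$-sum of any sequence of spaces $L^2(D_n,Y)$. For non-zero $y_1^*,\dots,y_n^*\in Y^*$, the vectors $r_jy_j^*\in L^2(D_n,Y)^*$ are $1$-unconditional. The dual of their span is thus a Banach lattice and a metric quotient of $L^2(D_n,Y)$. If $Y^*$ failed to have type $2$, an $\ell^2$-sum of such lattices would be a quotient of $X$ whose dual has no upper $2$-estimate. By Proposition \ref{prop:lower}, $Y^*$ has type $2$.

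Next let $y_1,\dots,y_n\in Y$ with $\norm{\sum r_jy_j}_{L^2}=1$. Applying the Rademacher projection to a norming functional gives $y_j^*\in Y^*$ with $\sum y_j^*(y_j)=1$ and $\norm{\sum r_jy_j^*}_{L^2}\le K$, where $K$ depends only on $Y$. Proposition \ref{prop:upper}, with $W=\ell^2$, $x_j=Kr_jy_j$ and $x_j^*=K^{-1}r_jy_j^*$, bounds $\sum\norm{y_j}^2$ from below. So $Y$ has type $2$, and (F6) applies.

Part (3) follows from Proposition \ref{prop:infty} and Lemma \ref{lem:basic}(3).
\end{proof}

\end{document}
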